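\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title[A root-edge decomposition for maps of unfixed genus]{Blossoming trees from a root-edge decomposition of maps of unfixed genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fusy and Guitter showed that rooted Eulerian maps and rooted $m$-regular bipartite maps, of unfixed genus, are in bijection with blossoming trees carrying a forward matching of their leaves. Their proof depends on a theorem of Bernardi on spanning trees and outdegree sequences. We give a short self-contained proof of both bijections, Bernardi's theorem included. Its core is a single induction with two cases: either the root edge lies on a directed cycle and is deleted, or it lies in a directed cut and the map splits in two.
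\end{abstract}

\maketitle

\section{Introduction}

\subsection{Aim of the paper}

Maps of unfixed genus are classically counted with the help of orthogonal polynomials. For rooted \emph{Eulerian} maps (all degrees even), with a weight $t$ per edge and $g_k$ per vertex of degree $2k$, this method gives the counting series as the term $r_1(t)$ of the unique power series solution of
\begin{equation}\label{eq:r}
r_i(t)=i+\sum_{k\geq 1}t^kg_k\sum_{\wp\in\mathcal P_k^{(i)}}\ \prod_{\text{steps } h\to h-1\text{ of }\wp}r_h(t),\qquad i\geq 1 .
\end{equation}
Here $\mathcal P_k^{(i)}$ is the set of paths from $i$ to $i-1$ on the non-negative integers, made of $2k-1$ steps $\pm1$. Fusy and Guitter \cite{FG} found the combinatorial reason for this. The system counts blossoming trees whose leaves are matched, and joining the matched leaves is a bijection onto maps. Their bijection and its analogue for $m$-regular bipartite maps \cite[Theorems 2 and 3]{FG} extend planar constructions of Schaeffer \cite{Sc} and of Bousquet-M\'elou and Schaeffer \cite{BS}.

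The difficulty is to show that each map comes from exactly one tree. In \cite{FG} this is deduced from a theorem of Bernardi \cite[Theorem 41(5)]{Be}, a criterion for the existence of orientations with given outdegrees, and a further lemma on the edges at the root. Bernardi obtains his theorem by specializing a bijection between all subgraphs and all orientations. Generalizations related to polytopes are due to K\'alm\'an and T\'othm\'er\'esz \cite{KT} and to Ding \cite{Di}.

The most direct earlier proof that we know, and the closest to ours, is by Baker and Wang \cite[Sect.~3]{BW}. They restate the theorem in terms of break divisors, through \cite{ABKS}, and delete or contract the root edge. They need an exchange argument to see that contraction gives a break divisor, one induction to obtain a right inverse, and a second one to show that it is a left inverse.

Our proof avoids contraction. When the root edge belongs to the spanning tree that we seek, the vertex set of the \emph{whole subtree} hanging from it is known in advance: it consists of the vertices from which the far end of the root edge can be reached. The problem then splits into two independent smaller ones. The resulting recursion resembles Tutte's root-edge decomposition \cite{Tu}, with a directed cut in place of a bridge. No vertices are merged, so no outdegree has to be recovered afterwards. Existence, uniqueness and the status of the root edge all come from one induction, and there is no traversal algorithm to justify.

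The bijections are those of \cite{FG}, and Proposition~\ref{prop:main} is in substance Bernardi's theorem. What we believe to be new is the proof by splitting. We quote only two textbook facts:
\begin{itemize}
\item (Euler) a connected graph with even degrees has an Eulerian tour, and a connected digraph in which each vertex has equal indegree and outdegree has a directed one;
\item (K\H onig \cite{Ko}) a regular bipartite multigraph of positive degree has a perfect matching.
\end{itemize}

\subsection{Plan of the paper}

Section~\ref{sec:trees} recalls the trees of \cite{FG} and their enumeration. Section~\ref{sec:decomp} contains the decomposition, from which the bijection for Eulerian maps is read off in Section~\ref{sec:eul} (Theorem~\ref{thm:eul}). Section~\ref{sec:bip} treats $m$-regular bipartite maps (Theorem~\ref{thm:bip}).

\section{Blossoming trees and the series $r_1(t)$}\label{sec:trees}

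This section follows \cite{FG} and is included for completeness.

\subsection{Enriched trees and forward matchings}\label{sec:match}

A \emph{blossoming tree} is a plane tree whose leaves are \emph{opening} or \emph{closing}, in equal numbers, and which is rooted at an opening leaf. Its other vertices are the \emph{nodes}, and the node adjacent to the root leaf is the \emph{root node}. The tree with one edge and no node is allowed. We order the leaves clockwise, beginning with the root leaf. The \emph{height} of a closing leaf is the number of opening leaves before it minus the number of closing leaves before it.

The tree is \emph{enriched} if each closing leaf, of height $h$ say, carries an index $\iota\in\{0,\dots,h-1\}$. This requires all heights to be positive. A \emph{forward matching} is a perfect matching of the leaves in which every closing leaf is paired with an earlier opening leaf.

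These two decorations are equivalent by a classical coding \cite{Fl}. Choose the partners of the closing leaves in order. At a leaf of height $h$, exactly $h$ earlier opening leaves are still free, and the index $\iota$ tells us to take the $(\iota+1)$th most recent one.

\subsection{Counting enriched Eulerian trees}\label{sec:count}

A blossoming tree is \emph{Eulerian} if its nodes have even degrees, and each node of degree $2k$ has exactly $k-1$ opening leaves among its $2k-1$ children. If the root node has degree $2k$, it thus carries $k-1$ opening children and $k$ subtrees, possibly nodeless, for each of which it plays the role of the root leaf. These subtrees are arbitrary Eulerian trees. Indeed, by induction, the condition on the nodes already forces the closing leaves to outnumber the non-root opening leaves by $k-(k-1)=1$.

For $i\in\mathbb Z$, let $F_i$ be the series of Eulerian trees with a weight $t^kg_k$ per node of degree $2k$ and $\max(h+i-1,0)$ per closing leaf of height $h$. Then $F_1$ counts enriched Eulerian trees. We have $F_i=0$ for $i\leq0$: the excess of opening over closing leaves goes from $1$ to $0$ by unit steps, so some closing leaf has height~$1$.

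Let $i\geq1$. The nodeless tree contributes $i$ to $F_i$. In any other tree, read the children of the root node as a path from $i$ to $i-1$, going up for an opening leaf and down for a subtree. For a subtree at a step $h\to h-1$, heights in the whole tree exceed heights in the subtree by $h-i$, so the choice of this subtree contributes a factor $F_h$. Paths that become negative contribute nothing, since $F_0=0$. Hence $(F_i)_{i\geq1}$ solves \eqref{eq:r}, and $F_1=r_1(t)$.

\section{Bijection with rooted Eulerian maps}

\subsection{A root-edge decomposition of accessible orientations}\label{sec:decomp}

A \emph{rooted map} $M$ is a finite connected graph, with loops and multiple edges allowed, together with a cyclic (clockwise) order of the half-edges at each vertex and a marked corner. The vertex of this \emph{root corner} is denoted by $v_0$. The half-edge that follows it is the \emph{root half-edge}, and belongs to the \emph{root edge}. The map with one vertex and no edge is allowed.

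In an orientation of $M$, a vertex $v$ \emph{reaches} $u$ if there is a directed path, possibly empty, from $v$ to $u$. The orientation is \emph{accessible} if every vertex reaches $v_0$. We need one standard remark \cite[Sect.~2.3]{Be}.

\begin{lem}\label{lem:reach}
The set of vertices that reach a given vertex $u$ depends only on the outdegrees of the orientation.
\end{lem}

\begin{proof}
It is the smallest set that contains $u$ and is entered by no edge. The number of edges entering a set $X$ is the sum of the indegrees over $X$ minus the number of edges with both ends in $X$, so it is determined by the outdegrees.
\end{proof}

Let $T$ be a spanning tree of $M$. The clockwise walk around $T$ from the root corner crosses each half-edge outside $T$ once. Following Bernardi, with the conventions of \cite{FG}, let $\Phi_M(T)$ be the orientation in which the edges of $T$ point toward $v_0$, and every other edge goes from its first crossed half-edge to its second. We say that $T$ \emph{fits} an orientation $O$ if $\Phi_M(T)$ and $O$ have the same outdegree at every vertex.

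\begin{prop}\label{prop:main}
Every accessible orientation $O$ of a rooted map $M$ is fitted by exactly one spanning tree. If $O$ is strongly connected, this tree does not contain the root edge.
\end{prop}

\begin{proof}
We use induction on the number of edges, the edgeless case being trivial. Let $e$ be the root edge, let $u$ be its other end ($u=v_0$ for a loop), and let $S$ be the set of vertices that reach $u$ in $O$. If a tree $T$ fits $O$, then by Lemma~\ref{lem:reach} we may compute $S$ in $\Phi_M(T)$. This has two consequences.
\begin{itemize}
\item[(a)] \emph{If $e\notin T$, then $v_0\in S$.} Indeed the root half-edge is crossed first, so $e$ goes from $v_0$ to $u$.
\item[(b)] \emph{If $e\in T$, then $S$ is the vertex set of the component of $u$ in $T\setminus e$, and so $v_0\notin S$.} Indeed all vertices of this component reach $u$ along $T$. No edge enters it, because $e$ leaves it and the walk goes around it before crossing any half-edge elsewhere.
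\end{itemize}

\smallskip
\noindent\emph{Case 1: $v_0\in S$ (deletion).}
We may assume that the root half-edge is outgoing in $O$. Otherwise $e$ and a shortest directed path from $v_0$ to $u$ form a directed cycle, which we reverse; this preserves the outdegrees, hence also accessibility. Let $M'=M\setminus e$, with the root corner inherited from $M$. A shortest directed path to $v_0$ cannot use $e$, so $M'$ is connected and the restriction $O'$ of $O$ to $M'$ is accessible.

By (b), only spanning trees $T$ of $M'$ can fit $O$. For each of them, $\Phi_M(T)$ agrees with $O$ on $e$ and with $\Phi_{M'}(T)$ on the other edges. Thus $T$ fits $O$ if and only if it fits $O'$. By induction, exactly one tree does.

\smallskip
\noindent\emph{Case 2: $v_0\notin S$ (splitting).}
Let $M_1$ be the submap induced by $S$, rooted at the corner of $u$ where $e$ was attached. Let $M_2$ be the submap induced by the other vertices, with the root corner inherited from $M$. No edge of $O$ enters $S$, so a directed path ending at $u$ lies in $M_1$, and one starting outside $S$ lies in $M_2$. Hence $M_1$ and $M_2$ are connected, and the restrictions $O_1$ and $O_2$ of $O$ to them are accessible.

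By (a) and (b), only trees $T=T_1\cup\{e\}\cup T_2$, with $T_j$ a spanning tree of $M_j$, can fit $O$. For each of them, the walk goes first around $T_1$ and then around $T_2$. So $\Phi_M(T)$ restricts to $\Phi_{M_j}(T_j)$ on $M_j$, and it directs all the remaining edges out of $S$, as $O$ does. Thus $T$ fits $O$ if and only if $T_1$ fits $O_1$ and $T_2$ fits $O_2$. By induction, exactly one tree does.

\smallskip
A strongly connected orientation falls under Case 1, which gives the last assertion.
\end{proof}

\noindent{\bf Remark.} If the first $k$ half-edges after the root corner are outgoing in $O$, then the recursion starts with $k$ deletions and no reversal, so they are outgoing in $\Phi_M(T)$ as well. This recovers Lemma~1 of \cite{FG}, which is used there again for marked maps.

\subsection{The case of Eulerian maps}\label{sec:eul}

Take a blossoming tree with at least one node, endowed with a forward matching. Its \emph{closure} is the map $M$ obtained by fusing the two pendant edges of each matched pair into one edge. The root half-edge is the one that led to the root leaf. The nodes and the tree edges between them form a spanning tree $T$ of $M$ that avoids the root edge.

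Every pair $(M,T)$ in which $T$ avoids the root edge arises exactly once in this way. To recover the blossoming tree, cut each edge outside $T$ into two matched leaves. The matching is forward precisely when the first leaf of each pair is declared opening. The opening leaves then sit on the half-edges outside $T$ that are outgoing in $\Phi_M(T)$. Therefore, for every node $v$,
\begin{equation}\label{eq:out}
\text{outdegree of $v$ in }\Phi_M(T)\;=\;1+\#\{\text{opening leaves among the children of }v\},
\end{equation}
where the term $1$ counts the edge to the parent of $v$ (the root leaf, if $v$ is the root node).

By \eqref{eq:out}, the blossoming tree is Eulerian if and only if every outdegree in $\Phi_M(T)$ is half the degree, and in that case $M$ is Eulerian. Conversely, let $M$ be a rooted Eulerian map with at least one edge, and orient it along an Eulerian tour. This orientation is strongly connected and has the required outdegrees. By Proposition~\ref{prop:main}, exactly one spanning tree fits it, and this tree avoids the root edge. So $M$ is the closure of exactly one Eulerian tree with a forward matching.

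By convention, the closure of the nodeless tree is the edgeless map, which accounts for the constant term of $r_1$. Together with Section~\ref{sec:trees}, this proves the following.

\begin{theo}[{\cite[Theorem 2]{FG}}]\label{thm:eul}
The coding of Section~\ref{sec:match} and the closure give bijections between
\begin{itemize}
\item enriched Eulerian trees,
\item Eulerian trees with a forward matching,
\item rooted Eulerian maps of unfixed genus.
\end{itemize}
For every $k\geq1$, nodes of degree $2k$ become vertices of degree $2k$, so half the total degree of the nodes becomes the number of edges. With a weight $t^kg_k$ per node or vertex of degree $2k$, each family has counting series $r_1(t)$.
\end{theo}

\noindent{\bf Remark.} The proof of Proposition~\ref{prop:main} computes the inverse of the closure, with at most one graph search per edge. For example, let $v_0$ be joined to one other vertex $u$ by edges $a,b,c,d$, in this order from the root corner, with $a,c$ directed toward $v_0$ and $b,d$ toward $u$. We reverse the cycle $\{a,b\}$ and delete $a$. Then we reverse $\{b,d\}$ and delete $b$. Now $S=\{u\}$, the map splits into two single vertices, and $T=\{c\}$.

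\section{The same argument for $m$-regular bipartite maps}\label{sec:bip}

Fix $m\geq3$. In an \emph{$m$-regular bipartite map}, all degrees equal $m$, every edge joins a white vertex to a black one, and the root vertex is white. An \emph{$m$-bipartite tree} is a blossoming tree with white and black nodes, all of degree $m$, such that:
\begin{itemize}
\item the root node, if there is one, is white;
\item the children of a white node are one black node and $m-2$ opening leaves;
\item the children of a black node are white nodes or closing leaves.
\end{itemize}

\subsection{Counting enriched $m$-bipartite trees}

Define $F_i$ as in Section~\ref{sec:count}, now for $m$-bipartite trees and with a weight $g$ per black node. Again $F_i=0$ for $i\leq 0$. The black child of the root node carries $m-1$ arbitrary $m$-bipartite subtrees. If it is followed by $a$ of its $m-2$ opening siblings, the subtrees sit at down-steps that start from the heights $i-a+m-2,\dots,i-a$. They contribute $g\,F_{i-a}\cdots F_{i-a+m-2}$. Hence $F_i=r_i(g)$ for $i\geq1$, where the series $r_i(g)$ are determined by
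\begin{equation}\label{eq:rq}
r_i(g)=i+\sum_{a=0}^{m-2}q_{i-a}(g),\qquad q_i(g)=g\prod_{a=0}^{m-2}r_{i+a}(g),\qquad i\geq1,
\end{equation}
with $q_i=0$ for $i\leq0$.

\subsection{Bijection with maps}

Call \emph{$1$-orientation} an orientation with outdegree $m-1$ at white vertices and $1$ at black vertices. In an $m$-bipartite tree, opening leaves are attached to white nodes and closing leaves to black nodes. So the closure $M$ along any forward matching is $m$-regular bipartite, and $\Phi_M(T)$ is a $1$-orientation by \eqref{eq:out}.

Conversely, let $M$ be a rooted $m$-regular bipartite map, and choose a perfect matching of its vertices. Direct the edges of the matching from black to white, and all other edges from white to black. This is a $1$-orientation. It is strongly connected, because replacing each edge of the matching by $m-1$ parallel copies gives a digraph with a directed Eulerian tour. By Proposition~\ref{prop:main}, exactly one spanning tree $T$ fits it, and $T$ avoids the root edge.

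It remains to see that the blossoming tree of $(M,T)$ is $m$-bipartite, for which we count as in \cite{FG}. By \eqref{eq:out}, a black node has no opening child, while a white node has $m-2$ opening children and one further child. Every black node has a white parent, and by regularity there are as many black nodes as white ones. So the further child is always a black node, as required. With the same convention as before for the nodeless tree, we have proved the following.

\begin{theo}[{\cite[Theorem 3]{FG}}]\label{thm:bip}
For $m\geq3$, the coding of Section~\ref{sec:match} and the closure give bijections between
\begin{itemize}
\item enriched $m$-bipartite trees,
\item $m$-bipartite trees with a forward matching,
\item rooted $m$-regular bipartite maps of unfixed genus.
\end{itemize}
Black nodes become black vertices. With a weight $g$ for each of them, each family has the counting series $r_1(g)$ defined by \eqref{eq:rq}.
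\end{theo}

\end{document}
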